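# A short proof of global existence for the compressible Navier–Stokes equations with γ > 9/8

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Zhang recently proved that the barotropic Navier–Stokes equations on $\mathbb R^3$ have global finite-energy weak solutions for every adiabatic exponent $\gamma>9/8$. We give a much shorter proof of their full theorem. It also strengthens their momentum estimate: we control $\rho+|\rho u|$ rather than the signed momentum, up to the initial time, and for a larger range of exponents when $\gamma>5/4$. The unsigned estimate makes the compactness argument elementary.

## 1. Introduction

We consider, with $m=\rho u$,
$$
\partial_t\rho+\operatorname{div}m=0,\qquad 
\partial_t m+\operatorname{div}(m\otimes u)+\nabla P=\operatorname{div}S. \tag{1.1}
$$
Here $S=\mu(\nabla u+\nabla u^\top)+\lambda(\operatorname{div}u)\,\mathrm{Id}$, with $\mu>0$ and $\lambda+\frac23\mu\ge0$. The pressure of interest is $P=a\rho^\gamma$, with $a>0$ and $\gamma>1$.

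We include the usual artificial pressure from the start. Fix $\beta>\max\{4,\gamma\}$, and for $0\le\delta\le1$ put
$$
p_\delta(z)=az^\gamma+\delta z^\beta,\qquad 
H_\delta(z)=\frac{az^\gamma}{\gamma-1}+\frac{\delta z^\beta}{\beta-1},
$$
$$
E_\delta(\rho,m)=\int\Big(\frac{|m|^2}{2\rho}+H_\delta(\rho)\Big)dx,\qquad 
\mathcal D(u)=\int\big(\mu|\nabla u|^2+(\mu+\lambda)|\operatorname{div}u|^2\big)dx .
$$
Where $\rho=0$, the quotient $|m|^2/\rho$ is $0$ if $m=0$ and $+\infty$ otherwise. Data $(\rho_0,m_0)$ are *$\delta$-admissible* if $0\le\rho_0\in L^1(\mathbb R^3)$ and $E_\delta(\rho_0,m_0)<\infty$.

We write $Q_T=(0,T)\times\mathbb R^3$ and $q=2\gamma/(\gamma+1)$, and regard $\dot H^1(\mathbb R^3)$ as a subspace of $L^6$. The Riesz potential $I_\sigma$ has symbol $|\xi|^{-\sigma}$ and positive kernel $c_\sigma|x|^{\sigma-3}$. Let $\mathcal B$ be the set of $b\in C^1([0,\infty))$ with $b'(z)=0$ for large $z$.

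**Definition.** Let $\Omega$ be a ball or $\mathbb R^3$, and let the data be $\delta$-admissible and vanish outside $\Omega$. A *$\delta$-solution in $\Omega$* is a pair $(\rho,u)$ vanishing outside $\Omega$ with the following properties.

1. $0\le\rho\in L^\infty(0,T;L^1)$ and $u\in L^2(0,T;\dot H^1)$ for all $T<\infty$.
2. With $E(t)=E_\delta(\rho(t),m(t))$,
$$
\mathcal E(t):=E(t)+\int_0^t\mathcal D(u)\,d\tau\le E_\delta(\rho_0,m_0)\quad\text{for a.e. }t>0. \tag{1.2}
$$
3. The momentum equation holds in $\Omega$ with $P=p_\delta(\rho)$. The continuity equation and its renormalizations
$$
\partial_tb(\rho)+\operatorname{div}(b(\rho)u)=(b(\rho)-\rho b'(\rho))\operatorname{div}u,\qquad b\in\mathcal B, \tag{1.3}
$$
hold in $\mathbb R^3$. All equations are understood in distributions, with initial values $m_0$, $\rho_0$ and $b(\rho_0)$.

A *finite-energy renormalized weak solution* is a $0$-solution in $\mathbb R^3$ that also satisfies
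$$
-\int_0^\infty E\varphi'\,dt+\int_0^\infty\mathcal D(u)\varphi\,dt\le0\qquad\text{for all }0\le\varphi\in C_c^\infty(0,\infty). \tag{1.4}
$$
This is the notion used in [LZ].

**Theorem 1.** *Let $\gamma>9/8$.*

*(a) Let $0<2\alpha<\frac{8\gamma-9}{4\gamma+1}$ and $T<\infty$. For $0\le\delta\le1$, every $\delta$-solution in $\mathbb R^3$ satisfies*
$$
\|I_{1-\alpha}(\rho+|m|)\|_{L^2(Q_T)}\le C \tag{1.5}
$$
*and, for all $M,A\ge1$,*
$$
\iint_{Q_T\cap\{|u|>M\}}\rho|u|^2\le CM^{-\frac{2\alpha}{1+\alpha}},\qquad 
\iint_{Q_T\cap\{\rho>A\}}\rho|u|^2\le CA^{-\frac{(\gamma-1)\alpha}{1+2\alpha}}. \tag{1.6}
$$
*The constant depends only on $T,\alpha,a,\gamma,\beta,\mu,\lambda$ and a bound for the initial mass and energy. It is independent of $\delta$.*

*(b) For all $0$-admissible data there is a global finite-energy renormalized weak solution. It conserves mass. Moreover, $\rho\in C_{\rm weak}([0,T];L^\gamma)$ and $m\in C_{\rm weak}([0,T];L^q)$ for every $T$, and $\rho(t)\to\rho_0$ in $L^1\cap L^\gamma$ as $t\downarrow0$.*

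### Previous results

For large data in three dimensions, Lions [L] proved existence for $\gamma\ge9/5$. Feireisl, Novotný and Petzeltová [FNP] reached $\gamma>3/2$, and Dell'Oro and Feireisl [DF] obtained (1.4) on unbounded domains in that range. Jiang and Zhang [JZ] treated all $\gamma>1$ under spherical symmetry.

In November 2026, Hong, Peng and Zhu [HPZ] reached $\gamma>4/3$ on the torus, and Liu and Zhang [LZ] reached $\gamma>9/8$ on $\mathbb R^3$. To my knowledge, [LZ] contains the best result and the only previous proof in this range.

The main theorem of [LZ] consists of part (b) and a weaker form of part (a), for the solution and its approximations. There the estimates hold on time intervals $I\Subset(0,\infty)$, with $I_{1-\alpha}m$ in (1.5), and under the additional restriction $2\alpha<1/6$. Since $|I_{1-\alpha}m|\le I_{1-\alpha}|m|$, Theorem 1 contains their theorem.

### What is new

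The threshold $9/8$ is that of [LZ]. The contributions here are the stronger part (a) and the following four simplifications. No result of [LZ] or [HPZ] is used.

1. **The a priori estimate (§3).** The proof in [LZ] analyses a periodic Monge–Ampère equation. It then covers the superlevel sets of the momentum, counts the covering intervals, and sums over levels. We replace the first part by a short lemma on Brenier maps. We replace the second by the product of two one-variable inequalities, (3.5) and (3.6). These use only the continuity equation, which is why we can estimate $|m|$.
2. **The effective viscous flux (§4).** Since (1.5) is unsigned, the inertial terms can be bounded pointwise by a positive kernel. One estimate then gives both equi-integrability of the pressure and the flux identity. No singular-integral bound or fractional commutator theorem is needed.
3. **Density oscillations (§5).** One equation for the variance of $\sqrt\rho$ replaces both the renormalization of the limit density and the entropy comparison.
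4. **The energy inequality (§6).** A restart argument makes the Bogovskiĭ estimate on expanding balls unnecessary.

Several ideas are borrowed. Testing a positive tensor with a Brenier map is Serre's method [S], and [HPZ] uses related transport fields for (1.1). From [LZ] we take the strategy of integrating along space-time lines, keeping the kinetic energy in the determinant, averaging over directions, and deducing compactness from a fractional bound. The averaging computation is that of velocity averaging [GLPS]; see also the use of the Radon transform in [PW]. Section 5 combines Lions's use of concave powers of $\rho$ [L] with Feireisl's oscillation bound [F]. Restarts at stopping times appear, for the Euler system, in [FJL].

## 2. Preliminaries

Besides textbook analysis, including Young measures, we use three classical results.

**(A) Renormalization** ([DL]; [FN, Theorem 10.29]). Let $0\le w\in L^2_{\rm loc}$, $u\in L^2_{\rm loc}H^1_{\rm loc}$ and $g\in L^1_{\rm loc}$ satisfy $\partial_tw+\operatorname{div}(wu)=g$. Then for $b\in\mathcal B$,
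$$
\partial_tb(w)+\operatorname{div}(b(w)u)=(b(w)-wb'(w))\operatorname{div}u+b'(w)g .
$$
An initial value $w_0\in L^2_{\rm loc}$ becomes $b(w_0)$, as one sees by extending $(w,u,g)$ by $(w_0,0,0)$ for $t<0$. In particular, (1.3) is automatic when $\delta>0$, because then $\rho\in L^\infty_tL^2_x$.

**(B) Existence on balls for large exponents.** For $\delta>0$, a ball $\Omega$, and $\delta$-admissible data vanishing outside $\Omega$, there is a $\delta$-solution in $\Omega$.

This is the Lions–Feireisl theorem. It applies because $p_\delta\in C^1[0,\infty)$, $p_\delta(0)=0$, $p_\delta'>0$ on $(0,\infty)$, and $p_\delta'(z)\asymp z^{\beta-1}$ for $z\ge1$, with $\beta>3/2$. See [FF, Definition 2.1 and Proposition 4.1], with zero boundary velocity and zero force.

**(C) The Brenier–McCann theorem** ([B], [M]; [V, Theorems 2.12 and 4.8]). Let $f\ge0$ be bounded with compact support, and let $B$ be a ball with $|B|=\int f$. There is a convex function $\psi:\mathbb R^3\to\mathbb R$ with $\nabla\psi\in\overline B$ a.e. such that the absolutely continuous part of the nonnegative matrix measure $D^2\psi$ has determinant $f$ a.e. on $\{f>0\}$.

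Constants $C$ may depend on the quantities listed in Theorem 1(a), but never on $\delta$ or $\Omega$. We write
$$n=\rho+|m|.$$

### Elementary properties of solutions

Test the continuity equation with a cutoff $\chi(x/R)$ and use $|m|\le\rho+\rho|u|^2$. This shows that mass is conserved. Together with (1.2), it gives
$$
\operatorname*{ess\,sup}_{t>0}\Big(\int(n+\rho|u|^2+P)\,dx+\|n\|_q\Big)+\int_0^\infty\|\nabla u\|_2^2\,dt\le C, \tag{2.1}
$$
$$
\int_{|x|>2R}\rho(t)\,dx\le\int_{|x|>R}\rho_0\,dx+\frac{Ct}{R}. \tag{2.2}
$$

By (1.1) and (2.1), the pair $(\rho,m)$ has a weakly continuous representative in $L^\gamma\times L^q$, equal to $(\rho_0,m_0)$ at $t=0$. We always use this representative.

The kinetic and internal energies are convex, and lower semicontinuous by Fatou's lemma. Hence both are weakly lower semicontinuous. It follows that $\mathcal E$ is lower semicontinuous on $[0,\infty)$ and that (1.2) holds for every $t$.

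For $\delta=0$, inequality (1.2) and semicontinuity of the kinetic energy give $\limsup_{t\downarrow0}\|\rho(t)\|_\gamma\le\|\rho_0\|_\gamma$. So $\rho(t)\to\rho_0$ in $L^\gamma$ by uniform convexity, and then in $L^1$ by (2.2). Thus only the existence assertion of Theorem 1(b) remains to be proved.

## 3. The a priori estimate

We first prove a version of Serre's inequality that allows a stress with slightly more than half a derivative.

**Lemma 2.** *Let $\frac12<s<1$. Let $\mathcal A\in C^1\cap L^1\cap L^\infty(\mathbb R^3)$ be a field of symmetric positive semidefinite $3\times3$ matrices. Suppose that $\operatorname{div}\mathcal A=F+\operatorname{div}\Sigma$, with $F\in L^1$ and $\Sigma\in H^1$. Then*
$$
\Big(\int(\det\mathcal A)^{1/2}dx\Big)^{2/3}\le C_s\Gamma,\qquad 
\Gamma:=\|\mathcal A\|_1+\|F\|_1+\|\Sigma\|_{\dot H^s}.
$$

*Proof.* The function $f=(\det\mathcal A)^{1/2}$ is continuous and integrable. By homogeneity we may assume $\int f=1$, and must show $1\le C\Gamma$.

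If $f(x)>1$, let $B(x)$ be the largest ball centred at $x$ on which the mean of $f$ is at least $1$. Then
$$\int_{B(x)}f=|B(x)|\le1,\qquad \int_{10B(x)}f\le10^3|B(x)|.$$
Vitali's lemma selects countably many of these balls $B_i$, with radii $\ell_i<1$, such that the $2B_i$ are disjoint and the $10B_i$ cover $\{f>1\}$. In particular $\sum|B_i|\le1$. Where $f\le1$ we have $f\le f^{2/3}\le C|\mathcal A|$. Therefore
$$
1=\int f\le C\|\mathcal A\|_1+10^3\sum|B_i| .
$$
It suffices to prove $\sum|B_i|\le C\Gamma$ for each finite subfamily.

Let $\psi_i$ be given by (C) for the density $f\mathbf 1_{B_i}$ and the target ball $B(0,\ell_i)$. Choose $\chi_i\in C_c^\infty(2B_i)$ with $0\le\chi_i\le1$, $\chi_i=1$ on $B_i$, and $|\nabla\chi_i|\le C/\ell_i$. Put $\Phi=\sum\chi_i\nabla\psi_i$. Then
$$
D\Phi=\mathcal H+\mathcal R,\qquad 
\mathcal H=\sum\chi_iD^2\psi_i\ge0,\qquad 
\mathcal R=\sum\nabla\psi_i\otimes\nabla\chi_i .
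$$
We have $|\Phi|\le1$ and $|\mathcal R|\le C$, and both fields vanish outside a set of measure at most $8$. Also $\int\operatorname{tr}\mathcal H=-\int\operatorname{tr}\mathcal R\le C$. So $\Phi$ is bounded in $BV\cap L^\infty$, which gives $\|\Phi(\cdot+h)-\Phi\|_2^2\le C\min\{1,|h|\}$. Since $\frac12<s<1$,
$$
\|\Phi\|_{\dot H^{1-s}}^2=c\int\frac{\|\Phi(\cdot+h)-\Phi\|_2^2}{|h|^{5-2s}}\,dh\le C_s .
$$

For positive semidefinite matrices, $\mathcal A:H\ge3(\det\mathcal A\,\det H)^{1/3}$. Hence the nonnegative measure $\mathcal A:\mathcal H$ is at least $3f\,dx$ on each $B_i$. Integrating by parts,
$$
3\sum|B_i|\le\int\mathcal A:\mathcal H
=-\int\mathcal A:\mathcal R-\int F\cdot\Phi-\int\operatorname{div}\Sigma\cdot\Phi\le C_s\Gamma .
$$
The last integral was bounded by $C\|\Sigma\|_{\dot H^s}\|\Phi\|_{\dot H^{1-s}}$. ∎

### Proof of (1.5)

Put $\kappa=11/(4\gamma+1)$. The assumption on $\alpha$ reads $0<2\alpha<2-\kappa$. Fix $s\in(\frac12,1)$ with
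$$
2\alpha+\kappa+(2s-1)<2. \tag{3.1}
$$
Let $\eta(x)=c\,e^{-\sqrt{1+|x|^2}}$ have integral one, and let $\eta_r=r^{-3}\eta(\cdot/r)$. Then $|\nabla\eta_r|\le r^{-1}\eta_r$.

Fix $0<r\le1$ and a velocity $v\in\mathbb R^3$ with $|v|\le1$. We mollify, pass to the frame moving with velocity $v$, and integrate in time. The notation is
$$
[f](t,x)=(\eta_r*f)(t,x+tv),\qquad \overline g(x)=\int_0^Tg(t,x)\,dt .
$$
The densities and fluxes in (1.1) lie in $L^2(0,T;L^1+L^2)$, so we may convolve with $\eta_r$. This gives
$$
\begin{aligned}
\partial_t[\rho]+\operatorname{div}[\rho(u-v)]&=0,\\
\partial_t[\rho(u-v)]+\operatorname{div}[\rho(u-v)\otimes(u-v)+P\,\mathrm{Id}]&=\operatorname{div}[S].
\end{aligned} \tag{3.2}
$$
Set
$$\varrho=[\rho],\qquad \Pi=[P],\qquad e=[\rho|u-v|^2+P].$$
Then $\Pi\le e$ and $\int\overline e\,dx\le C$. Moreover,
$$
a\varrho^\gamma\le\Pi,\qquad e\le Cr^{-3},\qquad |\partial_t\varrho|\le r^{-1}(\varrho e)^{1/2}. \tag{3.3}
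$$
These follow respectively from Jensen's inequality, from (2.1), and from the first equation of (3.2) with Cauchy–Schwarz.

**Step 1: the momentum equation.** Put
$$
\mathcal A=\overline{[\rho(u-v)\otimes(u-v)]}+\overline\Pi\,\mathrm{Id},\qquad \Sigma_v=\overline{[S]} .
$$
The field $\mathcal A$ is smooth and bounded, $\|\mathcal A\|_1\le C$, and $\Sigma_v\in H^1$. Integrating the second equation of (3.2) in time gives
$$\operatorname{div}\mathcal A=F+\operatorname{div}\Sigma_v,\qquad F=[\rho(u-v)](0)-[\rho(u-v)](T),\qquad \|F\|_1\le C.$$
Let $\lambda_1,\lambda_2,\lambda_3\ge0$ be the eigenvalues of the first summand of $\mathcal A$. Then
$$\det\mathcal A=\prod_i(\overline\Pi+\lambda_i)\ge\overline\Pi^{\,2}\Big(\overline\Pi+\sum_i\lambda_i\Big)=\overline\Pi^{\,2}\,\overline e .$$
Lemma 2 therefore yields
$$
\int\overline\Pi\,\overline e^{\,1/2}\,dx\le C\big(1+\|\Sigma_v\|_{\dot H^s}^2\big). \tag{3.4}
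$$

**Step 2: two inequalities on each line.** Fix $x$ with $\overline e(x)>0$. Let $y=\overline{\varrho e}/\overline e$, the mean of $\varrho(\cdot,x)$ for the probability measure $e\,dt/\overline e$. By Jensen's inequality and (3.3),
$$
y^\gamma\le\overline{\varrho^\gamma e}\,/\,\overline e\le Cr^{-3}\,\overline\Pi/\overline e . \tag{3.5}
$$

Next, (3.3) gives $|\partial_t\varrho^{(\gamma+1)/2}|\le Cr^{-1}(\Pi e)^{1/2}$. Integrating in time and squaring,
$$\max_t\varrho^{\gamma+1}\le2\min_t\varrho^{\gamma+1}+Cr^{-2}\,\overline\Pi\,\overline e .$$
Also $\min_t\varrho^{\gamma+1}\le1+\min_t\varrho^{2\gamma}\le1+C\overline\Pi^{\,2}\le1+C\,\overline\Pi\,\overline e$. Hence
$$
y^{\gamma+1}\le2+Cr^{-2}\,\overline\Pi\,\overline e . \tag{3.6}
$$

If $y\ge2$, the term $2$ can be absorbed on the left. Multiplying by the cube of (3.5) then gives
$$
y^{4\gamma+1}\le Cr^{-11}\big(\overline\Pi\,\overline e^{\,-1/2}\big)^4 .
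$$
Since $4<4\gamma+1$, in all cases $y\le Cr^{-\kappa}(1+\overline\Pi\,\overline e^{\,-1/2})$. That is,
$$\overline{\varrho e}\le Cr^{-\kappa}\big(\overline e+\overline\Pi\,\overline e^{\,1/2}\big).$$
Integrate in $x$, undo the translation by $tv$, and use (3.4):
$$
\iint_{Q_T}(\eta_r*\rho)\,\big(\eta_r*(\rho|u-v|^2)\big)\le Cr^{-\kappa}\big(1+\|\Sigma_v\|_{\dot H^s}^2\big). \tag{3.7}
$$

**Step 3: averaging over $v$.** The Fourier transform of $\Sigma_v$ is
$$\widehat{\Sigma_v}(\xi)=\widehat\eta(r\xi)\int_0^Te^{it\,v\cdot\xi}\,\widehat S(t,\xi)\,dt .$$
Plancherel's theorem in the single variable $v\cdot\xi$ gives
$$
\int_{|v|\le1}|\widehat{\Sigma_v}(\xi)|^2dv\le\frac{C|\widehat\eta(r\xi)|^2}{|\xi|}\int_0^T|\widehat S(t,\xi)|^2dt .
$$
Since $|\xi|^{2s-1}|\widehat\eta(r\xi)|^2\le Cr^{1-2s}$, it follows that
$$\int_{|v|\le1}\|\Sigma_v\|_{\dot H^s}^2\,dv\le Cr^{1-2s}.$$

On the other hand, $\int_{|v|\le1}|u-v|^2dv\ge c(1+|u|)^2$. By Cauchy–Schwarz,
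$$(\eta_r*n)^2\le(\eta_r*\rho)\,\big(\eta_r*(\rho(1+|u|)^2)\big).$$
Integrating (3.7) over $|v|\le1$ therefore gives
$$
\|\eta_r*n\|_{L^2(Q_T)}^2\le Cr^{-\kappa-(2s-1)}\qquad(0<r\le1).
$$
For $r\ge1$ the left side is at most $Cr^{-3}$, by (2.1). Finally, Plancherel's theorem and (3.1) give
$$
\|I_{1-\alpha}n\|_{L^2(Q_T)}^2=c\int_0^\infty r^{1-2\alpha}\,\|\eta_r*n\|_{L^2(Q_T)}^2\,dr\le C .
$$
This proves (1.5). ∎

## 4. Tails and the effective viscous flux

Sections 4 and 5 need only $\gamma>1$. In this section $(\rho,u)$ is a $\delta$-solution in $\Omega$ satisfying
$$
\|I_{1-\alpha}n\|_{L^2(Q_T)}\le N \tag{4.1}
$$
for some $0<\alpha<1$. Constants may also depend on $N$.

Fix a radial $0\le\omega\in C_c^\infty(B(0,1))$ of integral one. Write $\omega_\varepsilon=\varepsilon^{-3}\omega(\cdot/\varepsilon)$ and $f^\varepsilon=\omega_\varepsilon*f$, with convolution in space. Put $J=I_{1-\alpha}|\nabla u|$. By symmetry of the kernel,
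$$
\iint_{Q_T}nJ=\iint_{Q_T}|\nabla u|\,I_{1-\alpha}n\le C. \tag{4.2}
$$

Almost everywhere, for all $\varepsilon>0$,
$$
\int_{|z|<\varepsilon}\Big(\frac{|u(x)-u(x-z)|}{|z|^3}+\frac{|\nabla u(x-z)|}{|z|^2}\Big)dz\le C\varepsilon^\alpha J(x). \tag{4.3}
$$
For the second term this follows from $|z|^{-2}\le\varepsilon^\alpha|z|^{-2-\alpha}$. By the fundamental theorem of calculus, the first term contributes at most
$$
\varepsilon^\alpha\int_0^1\!\!\int\frac{|\nabla u(x-\theta z)|}{|z|^{2+\alpha}}\,dz\,d\theta
=C\varepsilon^\alpha J(x)\int_0^1\theta^{\alpha-1}d\theta .
$$
Since $\omega_\varepsilon(z)\le C|z|^{-3}\mathbf 1_{|z|<\varepsilon}$, we obtain in particular
$$
|u-u^\varepsilon|\le C\varepsilon^\alpha J. \tag{4.4}
$$

### Proof of (1.6)

We optimize in $\varepsilon$, as in Hedberg's argument [H]. Let
$$d(t)=\|\nabla u(t)\|_2+\|I_{1-\alpha}n(t)\|_2,\qquad k(t)=\int_{\{|u|>M\}}\rho|u|^2\,dx .$$
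Then $\int_0^Td^2\,dt\le C$. Sobolev's inequality gives $|u^\varepsilon|\le C_1\varepsilon^{-1/2}d$. When $d(t)>0$, choose $\varepsilon=(2C_1d/M)^2$. On $\{|u|>M\}$ we then have
$$|u|\le2|u-u^\varepsilon|\le C(d/M)^{2\alpha}J .$$
Multiplying by $|m|$ and integrating in $x$ gives $k\le CM^{-2\alpha}d^{2+2\alpha}$. Since also $k\le C$,
$$
k\le Ck^{\frac1{1+\alpha}}\le CM^{-\frac{2\alpha}{1+\alpha}}d^2 .
$$
Integration in time proves the first estimate. It follows that
$$
\iint_{Q_T\cap\{\rho>A\}}\rho|u|^2\le CM^2A^{1-\gamma}+CM^{-\frac{2\alpha}{1+\alpha}} .
$$
The choice $M=A^{\frac{(\gamma-1)(1+\alpha)}{2(1+2\alpha)}}$ gives the second estimate. This completes the proof of Theorem 1(a). ∎

### The flux estimate

Let $\nu=2\mu+\lambda>0$, and let $G=P-\nu\operatorname{div}u$ be the effective viscous flux.

**Lemma 3.** *Let $b\in\mathcal B$ satisfy $|b(z)|\le\min\{1,z\}$ and $|zb'(z)|\le1$, and put $f=b(\rho)$. For $\phi\in C_c^\infty((0,T)\times\Omega)$ and $0<\varepsilon\le1$,*
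$$
\Big|\iint\phi\,G\,(f-f^\varepsilon)\Big|\le C\varepsilon^\alpha\|\phi\|_{C^1}. \tag{4.5}
$$

*Proof.* For $0<\varepsilon'<\varepsilon$ let
$$
K(z)=\frac{z}{4\pi|z|^3}\int_{B(0,|z|)}(\omega_{\varepsilon'}-\omega_\varepsilon).
$$
By Newton's theorem, $K=\nabla\Delta^{-1}(\omega_{\varepsilon'}-\omega_\varepsilon)$. It is smooth and vanishes for $|z|\ge\varepsilon$. Uniformly in $\varepsilon'$, it satisfies $|K|\le C|z|^{-2}$ and $|\nabla K|\le C|z|^{-3}$.

Put $W=K*f$. Since $\|K\|_1\le C\varepsilon$ and $f^2\le\min\{1,\rho\}$,
$$
\operatorname{div}W=f^{\varepsilon'}-f^\varepsilon,\qquad \operatorname{curl}W=0,\qquad 
\|W\|_\infty+\|W\|_{L^2(Q_T)}\le C\varepsilon .
$$
The right side $g$ of (1.3) satisfies $|g|\le C|\nabla u|$, and
$$
(\partial_t+u\cdot\nabla)W(x)=\int f(x-z)\,\big((u(x)-u(x-z))\cdot\nabla\big)K(z)\,dz+(K*g)(x).
$$
By (4.3), this is bounded in absolute value by $C\varepsilon^\alpha J(x)$.

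All spatial derivatives of $W$ are bounded, and those of $\partial_tW$ lie in $L^2_tL^\infty_x$. Mollification in time therefore shows that $\phi W$ is an admissible test field for the momentum equation. Since $\operatorname{div}S=\nu\nabla\operatorname{div}u-\mu\operatorname{curl}\operatorname{curl}u$, we get
$$
\iint G\operatorname{div}(\phi W)=\iint\Big(\mu\operatorname{curl}u\cdot(\nabla\phi\times W)-m\cdot(\partial_t+u\cdot\nabla)(\phi W)\Big).
$$
Consequently
$$
\Big|\iint\phi\,G\,(f^{\varepsilon'}-f^\varepsilon)\Big|
\le C\|\phi\|_{C^1}\iint_{Q_T}\Big(\varepsilon^\alpha|m|J+\big(|m|+\rho|u|^2+P+|\nabla u|\big)|W|\Big).
$$
By (4.2) and (2.1), the right side is at most $C\varepsilon^\alpha\|\phi\|_{C^1}$. Let $\varepsilon'\to0$, using dominated convergence. ∎

Fix a smooth, concave, nondecreasing function $\vartheta$ with $\vartheta(z)=z$ on $[0,1]$ and $\vartheta=2$ on $[3,\infty)$. For $A\ge1$, apply Lemma 3 to $f=\frac12\vartheta(\rho/A)$. Since
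$$\tfrac12\mathbf 1_{\rho>A}\le f\le\min\{1,\rho/A\},$$
we have $\|f^\varepsilon\|_\infty\le C\varepsilon^{-3}A^{-1}$ and $\|f\|_{L^2(Q_T)}\le CA^{-1/2}$. Write
$$Pf=G(f-f^\varepsilon)+Pf^\varepsilon+\nu(f-f^\varepsilon)\operatorname{div}u$$
and take $\varepsilon=A^{-1/4}$. For $\phi\ge0$ this gives the pressure tail
$$
\iint_{\{\rho>A\}}\phi P\le C\|\phi\|_{C^1}\big(\varepsilon^\alpha+\varepsilon^{-3}A^{-1}+A^{-1/2}\big)\le C\|\phi\|_{C^1}A^{-\alpha/4}. \tag{4.6}
$$
The constant does not depend on the support of $\phi$. So if $\Omega=\mathbb R^3$, exhaustion shows that (4.6) also holds for $\phi=\varphi(t)$ with $0\le\varphi\in C_c^\infty(0,T)$.

## 5. Compactness

**Proposition 4.** *Let $\delta_j\to\delta$ in $[0,1]$. Let either $\Omega_j=B(0,j)$ for all $j$, or $\Omega_j=\mathbb R^3$ for all $j$. Let $(\rho_j,u_j)$ be $\delta_j$-solutions in $\Omega_j$ whose data satisfy*
$$
(\rho_{0j},m_{0j})\to(\rho_0,m_0)\ \text{in }L^1,\qquad 
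E_{\delta_j}(\rho_{0j},m_{0j})\to E_\delta(\rho_0,m_0)<\infty .
$$
*Suppose that for some $\alpha\in(0,1)$ and every $T$, the bound (4.1) holds uniformly in $j$.*

*Then a subsequence converges weakly to a $\delta$-solution $(\rho,u)$ in $\mathbb R^3$ with data $(\rho_0,m_0)$, and $\nabla u_j\rightharpoonup\nabla u$ in $L^2$. If $\Omega_j=\mathbb R^3$, then also $E_j\to E$ in distributions on $(0,\infty)$.*

*Proof.* By (2.1), we may assume that $u_j\rightharpoonup u$ in $L^2\dot H^1$ and that $(\rho_j,m_j)\to(\rho,m)$ weakly-$*$ in $L^\infty L^q$. By convexity and Fatou's lemma, $n=\rho+|m|$ satisfies (4.1). Hence (4.2) and (4.4), which did not use the equations, hold for the limit as well.

We may also assume that $(\rho_j,\operatorname{div}u_j)$ generates a Young measure. Let $(X,Y)$ be a random pair whose law is this measure at $(t,x)$, and let $X'$ be a copy of $X$ independent of $(X,Y)$. For continuous $\Psi$, a locally equi-integrable sequence $\Psi(\rho_j,\operatorname{div}u_j)$ converges weakly in $L^1_{\rm loc}$ to $\mathbb E\Psi(X,Y)$. Writing $p=p_\delta$, we have
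$$
\mathbb EX=\rho\in L^\infty_tL^1_x,\qquad \mathbb EY=\operatorname{div}u,\qquad 
\mathbb EY^2\in L^1_{t,x},\qquad \mathbb Ep(X)\in L^\infty_tL^1_x .
$$

Since $p_{\delta_j}\to p$ and $H_{\delta_j}\to H_\delta$ locally uniformly, the tail bound (4.6) gives
$$
b(\rho_j)P_j\rightharpoonup\mathbb E[b(X)p(X)]\quad(b\in\mathcal B),\qquad 
H_{\delta_j}(\rho_j)\rightharpoonup\mathbb EH_\delta(X). \tag{5.1}
$$
These limits hold weakly in $L^1$ on compact subsets of $(0,\infty)\times\mathbb R^3$.

**Step 1: products with the velocity.** Let $h_j$ be $\rho_j$, a component of $m_j$, or $b(\rho_j)-b(0)$ with $b\in\mathcal B$. Let $h$ be its weak limit. Then $|h_j|\le C_bn_j$ and $|h|\le C_bn$.

Fix $\phi\in C_c^\infty([0,T)\times\mathbb R^3)$. By (4.2) and (4.4), uniformly in $j$,
$$
\iint\phi h_ju_j=\iint(\phi h_j)^\varepsilon u_j+O(\varepsilon^\alpha).
$$
The same formula holds for $(h,u)$. For fixed $\varepsilon$ and large $j$, the equation for $h_j$ and (2.1) bound $(\phi h_j)^\varepsilon$ in $H^1(Q_T)$. By Rellich's theorem it converges strongly in $L^2$ to $(\phi h)^\varepsilon$. Letting $j\to\infty$ and then $\varepsilon\to0$ gives $\iint\phi h_ju_j\to\iint\phi hu$.

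Thus $m=\rho u$, the continuity equation holds, and $m_j\otimes u_j\to m\otimes u$ in distributions. Moreover, for $b\in\mathcal B$,
$$
\partial_t\mathbb Eb(X)+\operatorname{div}\big(u\,\mathbb Eb(X)\big)=\mathbb E\big[(b(X)-Xb'(X))Y\big], \tag{5.2}
$$
with initial value $b(\rho_0)$.

**Step 2: the flux identity.** Let $b$ be as in Lemma 3. By Step 1, the bounded sequence $b(\rho_j)^\varepsilon$ converges locally in measure to $(\mathbb Eb(X))^\varepsilon$. By (5.1), $G_j$ converges weakly in $L^1$ on the support of the test function. So we may pass to the limit in (4.5):
$$
\Big|\iint\phi\,\mathbb E\Big[(p(X)-\nu Y)\big(b(X)-(\mathbb Eb(X))^\varepsilon\big)\Big]\Big|\le C\varepsilon^\alpha\|\phi\|_{C^1}.
$$
Letting $\varepsilon\to0$ shows that $p(X)-\nu Y$ and $b(X)$ are uncorrelated for a.e. $(t,x)$. Equivalently,
$$
\nu\,\mathbb E\big[(b(X)-b(X'))Y\big]=\tfrac12\,\mathbb E\big[(p(X)-p(X'))(b(X)-b(X'))\big]. \tag{5.3}
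$$
Multiplying $b$ by a constant and adding a constant extends (5.3) to every $b\in\mathcal B$. Both sides are nonnegative if $b$ is nondecreasing.

For $k\in\mathbb N$ put
$$\vartheta_k(z)=k^{-1}+k\,\vartheta(z/k).$$
This function is positive, concave, nondecreasing and $1$-Lipschitz. Let $Z=|\vartheta_k(X)-\vartheta_k(X')|$. Then $\mathbb EZ\le2\rho$ and $|p(X)-p(X')|\ge aZ^\gamma$. Using (5.3) with $b=\vartheta_k$,
$$
\mathbb EZ^2\le\mathbb EZ+\mathbb EZ^{\gamma+1}\le2\rho+C\,\mathbb E[Z|Y|]\le2\rho+\tfrac12\mathbb EZ^2+C\,\mathbb EY^2 .
$$
Absorb the term $\frac12\mathbb EZ^2$ and let $k\to\infty$. Fatou's lemma gives
$$
\mathbb E|X-X'|^2\le4\rho+C\,\mathbb EY^2\in L^1(Q_T). \tag{5.4}
$$

**Step 3: the density does not oscillate.** Put
$$b=\sqrt{\vartheta_k}\in\mathcal B,\qquad \tau(z)=b(z)-2zb'(z)=\frac{\vartheta_k(z)-z\vartheta_k'(z)}{b(z)} .$$
By concavity and monotonicity, $0\le\tau\le b$. Also $\tau(z)\le k^{-1/2}$ for $z\le k$.

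Let $w=\mathbb Eb(X)$, and let $V_k=\mathbb E[b(X)^2]-w^2$ be the variance. Below, $b$ and $\tau$ are evaluated at $X$ unless indicated otherwise. Equation (5.2), applied to $b^2$ and to $b$, reads
$$
\partial_t\mathbb E[b^2]+\operatorname{div}(u\,\mathbb E[b^2])=\mathbb E[b\tau Y],\qquad 
\partial_tw+\operatorname{div}(wu)=\tfrac12\mathbb E[(b+\tau)Y].
$$
Since $w$ is bounded, (A) turns the second equation into
$$\partial_tw^2+\operatorname{div}(w^2u)=w\,\mathbb E[(b+\tau-w)Y].$$
Subtracting this from the first equation gives
$$
\partial_tV_k+\operatorname{div}(V_ku)=\mathbb E[(b-w)\tau Y]-w\,\mathbb E[(b-w)Y],\qquad V_k|_{t=0}=0 .
$$

By (5.3), $w\,\mathbb E[(b-w)Y]\ge0$. Also $0\le V_k\le\mathbb E[(b(X)-b(0))^2]\le\rho$, so $|V_ku|\le|m|\in L^1(Q_T)$. We may therefore integrate over $\mathbb R^3$. For a.e. $t<T$,
$$
\int V_k(t)\,dx\le\iint_{Q_T}\mathbb E\big[\,|b(X)-b(X')|\,\tau(X)\,|Y|\,\big]. \tag{5.5}
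$$
As $k\to\infty$, the expression in brackets tends to zero pointwise. Because $\tau\le b$, it is bounded by
$$|b(X)^2-b(X')^2|\,|Y|\le|X-X'|\,|Y|,$$
which is integrable by (5.4). So the right side of (5.5) tends to zero.

Finally, $V_k=\frac12\mathbb E[(b(X)-b(X'))^2]$. Fatou's lemma gives $\mathbb E[(\sqrt X-\sqrt{X'})^2]=0$. Hence $X=\rho$ almost surely, for a.e. $(t,x)$.

**Step 4: conclusion.** Now (5.2) becomes (1.3), and (5.1) gives $P_j\rightharpoonup p(\rho)$. The momentum equation passes to the limit. This includes its initial value, since by (2.1) the pressure contributes only $O(t_0)$ on $(0,t_0)$.

By Step 1 and (5.1), the energy densities
$$e_j=\tfrac12m_j\cdot u_j+H_{\delta_j}(\rho_j)$$
converge in distributions to the energy density of $(\rho,u)$. Fix $0\le\varphi\in C_c^\infty(0,\infty)$. Exhaustion in space and weak lower semicontinuity of the dissipation give $\int\varphi\,\mathcal E\le\liminf\int\varphi\,\mathcal E_j$. This proves (1.2).

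If $\Omega_j=\mathbb R^3$, use the first estimate in (1.6) with $M=A$, which §4 derived from (4.1) alone. Together with (4.6), it gives
$$
\iint_{|x|>R}\varphi\,e_j\le C_A\iint_{|x|>R}\varphi\,\rho_j+C_\varphi A^{-\alpha/4}.
$$
By (2.2), the right side tends to zero uniformly in $j$ if we let $R\to\infty$ and then $A\to\infty$. Hence $\int\varphi E_j\to\int\varphi E$. ∎

## 6. Proof of Theorem 1(b)

**Step 1: solutions in $\mathbb R^3$ for fixed $\delta>0$.** Restrict any $\delta$-admissible data to $B(0,j)$ and apply (B). The resulting densities are bounded in $L^\infty_t(L^1\cap L^\beta)$, uniformly in $j$. Since
$$\|n_j\|_2\le\|\rho_j\|_2+\|\rho_j\|_3\|u_j\|_6,\qquad \|I_{1/2}n_j\|_2\le C(\|n_j\|_1+\|n_j\|_2),$$
the bound (4.1) holds with $\alpha=\frac12$, uniformly in $j$. Proposition 4 gives a $\delta$-solution in $\mathbb R^3$.

**Step 2: making the energy almost monotone.** Take such a solution and put $t_0=0$. If $\mathcal E(t)>\mathcal E(t_0)-\delta$ for all $t\ge t_0$, stop. Otherwise, by lower semicontinuity, there is a first time $t_1>t_0$ with $\mathcal E(t_1)\le\mathcal E(t_0)-\delta$.

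The state $(\rho,m)(t_1)$ is $\delta$-admissible. On $[t_1,\infty)$, replace the solution by one from Step 1 that starts from this state. By weak continuity, the weak formulations of (1.1) on the two intervals add up. Equation (1.3) follows from (A). We obtain a $\delta$-solution with $\mathcal E(t)\le\mathcal E(t_1)$ for all $t\ge t_1$.

Repeat the procedure from $t_1$. Since $\mathcal E\ge0$, it stops after at most $\mathcal E(0)/\delta$ restarts. The final solution satisfies
$$\mathcal E(t_i)-\delta<\mathcal E(t)\le\mathcal E(t_i)\qquad\text{on each }[t_i,t_{i+1}),$$
where the last interval is unbounded. So $\mathcal E$ is within $\delta$ of a nonincreasing step function. For $0\le\varphi\in C_c^\infty(0,\infty)$ it follows that
$$
-\int E\varphi'\,dt+\int\mathcal D(u)\varphi\,dt=-\int\mathcal E\varphi'\,dt\le\delta\|\varphi'\|_1 . \tag{6.1}
$$

**Step 3: the limit $\delta\to0$.** Given $0$-admissible data, put
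$$
\delta_j=j^{-\beta},\qquad(\rho_{0j},m_{0j})=(\rho_0,m_0)\,\mathbf 1_{\{\rho_0\le j\}} .
$$
These data converge to $(\rho_0,m_0)$ in $L^1$. Their energies converge as well, because $\delta_j\int\rho_{0j}^\beta\le j^{-1}\int\rho_0$.

Let $(\rho_j,u_j)$ be the $\delta_j$-solutions from Step 2. Since $\gamma>9/8$, Theorem 1(a) gives (4.1) for some $\alpha\in(0,1)$, uniformly in $j$. Proposition 4 yields a $0$-solution in $\mathbb R^3$ with data $(\rho_0,m_0)$. Along the subsequence, $E_j\to E$ in distributions and $\nabla u_j\rightharpoonup\nabla u$ in $L^2$. Passing to the limit in (6.1), with lower semicontinuity of the dissipation, proves (1.4).

Mass conservation, weak continuity and strong attainment of $\rho_0$ were proved in §2. The estimates (1.5) and (1.6) hold for this solution, and uniformly for its approximations, by part (a). ∎
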